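\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\topic}[1]{\vspace{4pt}\noindent{\bf #1}}
\newcommand{\probA}{\mathfrak{A}}
\newcommand{\classA}{\mathfrak{C}_\mathsf{bounded}}
\newcommand{\classB}{\mathfrak{C}_\mathsf{concave}}
\newcommand{\classC}{\mathfrak{C}_\mathsf{increasing}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\eum}{\mathsf{EUM}}
\newcommand{\val}{\mathsf{Val}}
\newcommand{\umax}{\|\mu\|_\infty}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}

\title{Maximizing Expected Utility: An Elementary Proof of the\\ Li--Deshpande Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

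\begin{abstract}
Li and Deshpande considered combinatorial problems with independent random weights whose exact version is solvable in pseudopolynomial time. They proved that expected utility can be maximized up to a small additive error whenever the utility function is close to a short sum of exponentials, and they derived approximation schemes for three classes of utility functions. We give short, self-contained proofs of the theorem and of all three schemes.
\begin{enumerate}
\item The general theorem follows by rounding every factor to a power of one fixed complex number.
\item The additive scheme for bounded utilities follows from a single Bernstein polynomial in $\ee^{-x/T}$. It needs neither Fourier analysis nor Poisson approximation, on which the two earlier proofs rest, and it replaces their H\"older and Lipschitz assumptions by continuity.
\item The schemes for concave utilities and for increasing utilities with bounded derivative have one common proof, based on an inequality in two variables.
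\end{enumerate}
The only probabilistic estimates used are the inequalities of Markov and Chebyshev.
\end{abstract}

\section{Introduction}

A traveler who has a flight to catch may prefer a reliable road to one that is faster on average. Preferences of this kind are described by a utility function, and the traveler should choose the route of largest expected utility. Finding that route is difficult, because its length is a sum of many random variables and the utility is not linear.

Li and Deshpande~\cite{LD} formulated the question for a general combinatorial problem $\probA$. An instance has a ground set $U$ of $n\ge2$ elements and an implicitly given, nonempty family $\calF\subseteq 2^U$ of feasible solutions. The elements carry independent nonnegative random weights $w_e$, and $w(S)=\sum_{e\in S}w_e$. For a utility function $\mu:[0,\infty)\to[0,\infty)$, the \emph{expected utility maximization} problem $\eum(\probA)$ asks for a solution attaining
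$$
\opt=\max_{S\in\calF}\Exp[\mu(w(S))].
$$
The purpose of this paper is to give simpler proofs of their approximation results for this problem.

\subsection{Our Contributions}

We begin with the assumptions, which are those of \cite{LD}. In the \emph{exact version} of $\probA$, the input consists of nonnegative integers $a_e$ and $K$. The task is to find $S\in\calF$ with $\sum_{e\in S}a_e=K$, or to report that there is none.\footnote{A decision procedure suffices. Go through the elements, and raise the weight of each to $K+1$ if the answer remains yes. The elements that were not raised form a solution.}
An algorithm for it is \emph{pseudopolynomial} if it takes time $\poly(n,K)$. Paths in acyclic graphs and spanning trees~\cite{BP} are examples with such an algorithm. We count arithmetic operations, and we assume that we can evaluate $\mu$, its inverse when $\mu$ is monotone, and the expectations involving a single weight that occur below, which we take to be finite.

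An \emph{exponential sum} is a function $\tmu(x)=\sum_{k=1}^L c_k\phi_k^x$ with complex $c_k,\phi_k$ and $|\phi_k|\le1$. Each power is taken on a fixed branch, and $0^0=1$. The sum is an \emph{$\epsilon$-approximation} of $\mu$ if $|\tmu-\mu|\le\epsilon\umax$ on $[0,\infty)$. The main theorem of \cite{LD}, Theorem~1 there, is the following.

\begin{theorem}[Li and Deshpande]\label{thm:main}
Let the exact version of $\probA$ have a pseudopolynomial algorithm, and let $0<\epsilon\le1$. Suppose we are given an $(\epsilon/3)$-approximation $\sum_{k=1}^Lc_k\phi_k^x$ of $\mu$, and put $\tau=\max(1,\max_k|c_k|/\umax)$. Then in time $(n\tau/\epsilon)^{O(L)}$ we can find $S\in\calF$ with
$$
\Exp[\mu(w(S))]\ge\opt-\epsilon\umax .
$$
\end{theorem}

We have made two conventions of \cite{LD} explicit. There, approximations of every accuracy are assumed available and the proof loses a constant factor in $\epsilon$; here that factor is $3$. Also, $\tau$ is taken to be at least $1$, so that the base of the time bound cannot fall below $1$.

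\topic{Class $\classA$:}
This class consists of the continuous utility functions that tend to $0$ at infinity, scaled so that $\umax=1$. Such a function is uniformly continuous. Hence for each $\epsilon$ there are constants $0<\delta\le T$, which we regard as given, such that
\begin{equation}\label{eq:modulus}
\mu(x)\le\epsilon\ \text{ for }x>T,\qquad |\mu(x)-\mu(y)|\le\epsilon\ \text{ for }|x-y|\le\delta .
\end{equation}

\begin{theorem}\label{thm:bounded}
Let $\mu\in\classA$ satisfy \eqref{eq:modulus} with $0<\epsilon\le1/6$, and let $N=\lceil 9T^2/(\delta^2\epsilon)\rceil$.
\begin{enumerate}
\item[(a)] We can compute a $2\epsilon$-approximation $\sum_{k=0}^Nc_k\ee^{-kx/T}$ of $\mu$ with real $c_k$ and $\sum_k|c_k|\le3^N$.
\item[(b)] If the exact version of $\probA$ has a pseudopolynomial algorithm, then in time $n^{O(N)}2^{O(N^2)}$ we can find $S\in\calF$ with $\Exp[\mu(w(S))]\ge\opt-6\epsilon$.
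\end{enumerate}
\end{theorem}

Part (b) is the additive approximation scheme of \cite{LD}. It is proved there under the extra condition $|\mu(x)-\mu(y)|\le C|x-y|^\alpha$ with $\alpha>1/2$, and the stated exponent of $n$ is $2^{O(T)}\poly(1/\epsilon)$. Under that condition, with any fixed $\alpha>0$, our exponent is $(1+T^2)\poly(1/\epsilon)$. Theorem~2 of \cite{LD} also gives a smaller bound on the coefficients than part (a). None of our algorithms needs it, but we recover it in Appendix~\ref{app:small}.

\topic{Classes $\classB$ and $\classC$:}
The class $\classB$ consists of the nondecreasing concave utility functions. The class $\classC$ consists of the differentiable ones with $\mathsf L\le\mu'\le\mathsf U$ for constants $\mathsf L,\mathsf U>0$. We treat them together. For $\kappa\ge1$, call a utility function \emph{$\kappa$-concave} if it is nondecreasing and
\begin{equation}\label{eq:kappa}
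\mu(y+z)-\mu(y)\le\kappa\bigl(\mu(x+z)-\mu(x)\bigr)\qquad\text{for all }0\le x\le y,\ z\ge0 .
\end{equation}
This holds with $\kappa=1$ on $\classB$ and with $\kappa=\mathsf U/\mathsf L$ on $\classC$. The next theorem therefore contains Theorems~3 and~4 of \cite{LD}.

\begin{theorem}\label{thm:increasing}
Let $\mu$ be $\kappa$-concave, let the exact version of $\probA$ have a pseudopolynomial algorithm, and let $0<\epsilon\le1$. Then in time $n^{\poly(\kappa/\epsilon)}$ we can find $S\in\calF$ with $\Exp[\mu(w(S))]\ge(1-\epsilon)\opt$.
\end{theorem}

\subsection{Related Work}

The closest work is \cite{LD}, and we keep its plan: pass to exponential utilities, whose expectations factor, then round the factors and call the exact algorithm. Storing several rounded quantities as the digits of one integer is also done there, and earlier by Papadimitriou and Yannakakis~\cite{PY}. What changes is how each step is carried out.

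For Theorem~\ref{thm:main}, Li and Deshpande round the logarithm of the modulus and the argument of each factor separately. Their analysis distinguishes whether some logarithm was truncated and recombines the two errors by the law of cosines. For $\classA$, they extend the utility to a compactly supported function, multiply it by a growing exponential, expand it in a Fourier series and damp the result. This uses Jackson's theorem and the absolute convergence of Fourier series of H\"older functions, which is the source of the condition $\alpha>1/2$. For the other two classes, they divide the values of the weights into normal and huge ones. The former are handled by a stopping time argument, and the latter by a theorem of Bhalgat and Khanna~\cite{BK} and a variant of it.

The only other proof we know of the additive scheme is due to Li and Yuan~\cite{LY}, for Lipschitz utilities. They discretize the distributions, bound the number of heavy elements in a good solution, enumerate those elements, and apply Le~Cam's compound Poisson approximation theorem to the light ones. Our proof has none of these four steps. Their method does not address Theorem~\ref{thm:main}. On the other hand, for nonincreasing utilities it works under a weaker assumption on $\probA$, and we do not recover that extension.

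The scheme for concave utilities is due to Bhalgat and Khanna~\cite{BK}. So is the insight that very large values contribute almost linearly, of which Lemma~\ref{lm:excess} is a version with a direct proof. Sums of expected excesses over a threshold also serve as linear proxies in top-$k$ selection; see Liu~\cite{Liu}. Building a truncated utility from rescaled copies of one function, as in Lemma~\ref{lm:capped}, is an idea from the concave case of \cite{LD}.

The binomial argument in Section~\ref{sec:bounded} is Bernstein's proof of the Weierstrass theorem~\cite{Bernstein}, and the substitution $u=\ee^{-x}$ is familiar from the uniqueness theorem for Laplace transforms~\cite{Widder}. Our observation is that the exponentially large coefficients it produces do no harm here. Bernstein polynomials have been used elsewhere in optimization, for polynomials over the simplex~\cite{KLS} and for stochastic dominance constraints~\cite{HS}. De~\cite{De} matches ordinary moments to solve stochastic knapsack for particular families of distributions.

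\section{An Overview of Our Approach}

As in \cite{LD}, the starting point is that independence gives
\begin{equation}\label{eq:product}
\Exp\Bigl[\sum_{k}c_k\phi_k^{w(S)}\Bigr]=\sum_kc_k\prod_{e\in S}z_{k,e},
\qquad\text{where } z_{k,e}=\Exp[\phi_k^{w_e}]\ \text{ and }\ |z_{k,e}|\le1 .
\end{equation}
We then use three observations, one for each theorem.
\begin{enumerate}
\item The powers of a suitable number $\zeta$ spiral slowly into the origin and pass near every point of the unit disc. If each $z_{k,e}$ is rounded to such a power, each product in \eqref{eq:product} is determined by a sum of integers. The exact algorithm can search through these sums.
\item A polynomial in $u=\ee^{-x/T}$ is an exponential sum in $x$. The substitution turns a function in $\classA$ into a continuous function on $[0,1]$, so polynomial approximation handles the whole half-line at once.
\item A $\kappa$-concave utility is the sum of $\min(\mu,H)$ and its excess over $H$. The first part is close to a sum of ramps, to which the second observation applies. For large $H$, the expectation of the second part is almost additive over the elements.
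\end{enumerate}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first construct the spiral.

\begin{lemma}\label{lm:spiral}
Let $m\ge2$ be an integer and $\zeta=\exp(-1/m^2+2\pi\ii/m)$. Every $z$ with $|z|\le1$ is within $5/m$ of $\zeta^a$ for some integer $0\le a<m^3$.
\end{lemma}

\begin{proof}
Write $z=r\ee^{\ii\theta}$ and choose $0\le j<m$ with $|\ee^{2\pi\ii j/m}-\ee^{\ii\theta}|\le\pi/m$. The powers $\zeta^{j+qm}$ with $0\le q<m^2$ all have direction $\ee^{2\pi\ii j/m}$. Their moduli start above $1-1/m$, decrease in steps of at most $1/m$, and end below $\ee^{1-m}\le1/m$. One of the moduli is therefore within $1/m$ of $r$, and that power is within $(1+\pi)/m$ of $z$.
\end{proof}

The next lemma produces a short list of solutions that represents all of $\calF$.

\begin{lemma}\label{lm:list}
Let the exact version of $\probA$ have a pseudopolynomial algorithm. Let $0<\gamma\le1$, and let $|z_{k,e}|\le1$ for $1\le k\le L$ and $e\in U$. In time $(n/\gamma)^{O(L)}$ we can compute a list of feasible solutions that contains, for every $S\in\calF$, a solution $S'$ with
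$$
\Bigl|\prod_{e\in S}z_{k,e}-\prod_{e\in S'}z_{k,e}\Bigr|\le\gamma\qquad\text{for all }k .
$$
\end{lemma}

\begin{proof}
Let $m=\lceil10n/\gamma\rceil$ and $B=nm^3$. Round each $z_{k,e}$ to a power $\zeta^{a_{k,e}}$ by Lemma~\ref{lm:spiral}, and give $e$ the integer weight $\sum_ka_{k,e}B^{k-1}$. Run the exact algorithm for every target $0\le K<B^L$ and list the solutions it returns. This takes time $(n/\gamma)^{O(L)}$.

Let $S\in\calF$. The sums $d_k=\sum_{e\in S}a_{k,e}$ are less than $B$, so they are the base-$B$ digits of the integer weight of $S$. Thus some listed $S'$ has the same sums. Changing one factor at a time shows that
\begin{equation}\label{eq:telescope}
\Bigl|\prod_ex_e-\prod_ey_e\Bigr|\le\sum_e|x_e-y_e|\qquad\text{whenever all }|x_e|,|y_e|\le1 .
\end{equation}
Hence both products in the statement are within $5n/m\le\gamma/2$ of $\zeta^{d_k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
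Scale so that $\umax=1$. Let $\val(S)$ be the real part of \eqref{eq:product}. It takes $O(nL)$ operations to compute, and it is within $\epsilon/3$ of $\Exp[\mu(w(S))]$. Apply Lemma~\ref{lm:list} with $\gamma=\epsilon/(3L\tau)$ and return the listed solution $S$ of largest $\val$. If $S^*$ is optimal, then some listed solution has value at least $\val(S^*)-L\tau\gamma$. Therefore
$$
\Exp[\mu(w(S))]\ge\val(S)-\epsilon/3\ge\val(S^*)-2\epsilon/3\ge\opt-\epsilon .
$$
The running time is $(nL\tau/\epsilon)^{O(L)}$, which is $(n\tau/\epsilon)^{O(L)}$ if $L\le n$. If $L>n$, use all of $\calF$ as the list. The exact algorithm with weights $1,2,4,\dots,2^{n-1}$ produces it in time $2^{O(n)}\le2^{O(L)}$.
\end{proof}

\section{Class $\classA$}\label{sec:bounded}

The approximation is given by one formula. Put $f(u)=\mu(-T\ln u)$ for $0<u\le1$ and $f(0)=0$, so that $\mu(x)=f(\ee^{-x/T})$. We take
$$
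\tmu(x)=p(\ee^{-x/T}),\qquad\text{where}\qquad p(u)=\sum_{j=0}^Nf(j/N)\binom Nju^j(1-u)^{N-j}.
$$

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $\rho=\delta/(6T)\le1/6$. We claim that $|f(u)-f(v)|\le\epsilon$ whenever $|u-v|\le\rho$. If $u,v<1/\ee$, both values lie in $[0,\epsilon]$ by \eqref{eq:modulus}. Otherwise $u,v\ge1/\ee-1/6>1/6$. Then $T|\ln u-\ln v|\le6T\rho=\delta$, and \eqref{eq:modulus} applies again.

We have $p(u)=\Exp[f(X/N)]$, where $X$ is binomial with parameters $N$ and $u$. Since $0\le f\le1$, the claim and Chebyshev's inequality give
$$
|p(u)-f(u)|\le\epsilon+\Pr\bigl[\,|X/N-u|>\rho\,\bigr]\le\epsilon+\frac1{4N\rho^2}\le2\epsilon .
$$
Expanding $p(u)=\sum_{k=0}^Nc_ku^k$, we get $\sum_k|c_k|\le\sum_j\binom Nj2^{N-j}=3^N$. This proves (a).

For (b), apply Theorem~\ref{thm:main} with error $6\epsilon$, $L=N+1$ and $\tau\le3^N$. Since $N\ge1/\epsilon$, the running time is $n^{O(N)}2^{O(N^2)}$.
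\end{proof}

\section{Classes $\classB$ and $\classC$}\label{sec:increasing}

In this section $\mu$ is $\kappa$-concave. We need two consequences of \eqref{eq:kappa}. For every positive integer $M$,
\begin{equation}\label{eq:growth}
\mu(y+z)\le\mu(y)+\kappa\mu(z)\qquad\text{and}\qquad \mu\bigl((1+1/M)y\bigr)\le(1+\kappa/M)\,\mu(y).
\end{equation}
For the first, take $x=0$. For the second, take $z=y/M$ and average over $x=0,z,\dots,(M-1)z$. The second inequality and monotonicity show that $\mu$ is continuous on $(0,\infty)$. So every set $\{x\ge0:\mu(x)\le v\}$ is empty, all of $[0,\infty)$, or an interval $[0,t]$ with $t\ge0$.

For a level $H>0$, write $\mu=b+h$, where
$$
b=\min(\mu,H)\qquad\text{and}\qquad h=\max(\mu-H,0).
$$
Lemma~\ref{lm:capped} deals with $b$ and Lemma~\ref{lm:excess} with $h$.

\begin{lemma}\label{lm:capped}
For every integer $M\ge6$, we can compute a real exponential sum that is within $4\kappa H/M$ of $b$ on $[0,\infty)$, has $O(M^6)$ terms, and satisfies $\sum_k|c_k|\le2^{O(M^5)}H$.
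\end{lemma}

\begin{proof}
The staircase
$$
s(x)=H-\frac HM\sum_{j=1}^M\mathbf 1\bigl[\mu(x)\le jH/M\bigr]
$$
satisfies $b-H/M\le s\le b$. Each indicator is $0$, $1^x$, $0^x$, or $\mathbf 1[x\le t]$ for some $t>0$. The first three are already exponential sums. Replace each indicator of the last kind by $r(x/t)$, where the ramp $r$ equals $1$ on $[0,1]$, equals $0$ on $[1+1/M,\infty)$, and is linear in between.

The resulting function lies between $s(x')$ and $s(x)$, where $x'=x/(1+1/M)$. By \eqref{eq:growth}, $b(x)-b(x')\le\kappa H/M$, so the function is within $(\kappa+1)H/M$ of $b(x)$. Finally, replace $r$ by the sum from Theorem~\ref{thm:bounded}(a), with $\epsilon=1/M$, $T=2$, $\delta=1/M^2$ and hence $N=36M^5$. This adds an error of at most $2H/M$. There are at most $M$ ramps, which gives the bounds on the terms and coefficients.
\end{proof}

\begin{lemma}\label{lm:excess}
Let $V>0$, $H\ge4V$ and $\Exp[\mu(w(S))]\le V$. Then
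$$
\Bigl|\Exp[h(w(S))]-\sum_{e\in S}\Exp[h(w_e)]\Bigr|\le\frac{8\kappa^4V^2}H .
$$
\end{lemma}

\begin{proof}
Note that $\mu(0)\le V$, so $h(0)=0$. If $\mu\le2V$ everywhere, then $h=0$ and we are done. Otherwise $\{x:\mu(x)\le2V\}=[0,t]$ for some $t\ge0$. Put $\psi(y)=\mu(t+y)-\mu(t)$. We claim that for all $x,y\ge0$,
\begin{equation}\label{eq:defect}
|h(x+y)-h(x)-h(y)|\le\frac{4\kappa^2}H\,\psi(x)\psi(y).
\end{equation}
First, $0\le h(x+y)-h(x)\le\kappa\psi(y)$. For $x\ge t$ this follows from \eqref{eq:kappa}, and for $x<t$ from $h(x+y)\le h(t+y)\le\psi(y)$. The case $x=0$ puts $h(y)$ in the same range, so the left side of \eqref{eq:defect} is at most $\kappa\psi(y)$. By symmetry we may assume $y\le x$. The left side vanishes unless $\mu(x+y)>H$, and in that case \eqref{eq:kappa} gives
$$
H/2\le\psi(x+y)\le\psi(x)+\kappa\psi(y)\le2\kappa\psi(x).
$$
So $4\kappa\psi(x)/H\ge1$, and \eqref{eq:defect} follows.

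Let $X_1,X_2,\dots$ be the weights of the elements of $S$, and let $W_j=X_1+\dots+X_j$, with $W_0=0$. Apply \eqref{eq:defect} to the pairs $(W_{j-1},X_j)$ and sum over $j$. By independence, the quantity to be bounded is at most
$$
\frac{4\kappa^2}H\sum_j\Exp[\psi(W_{j-1})]\;\Exp[\psi(X_j)].
$$
By \eqref{eq:growth} we have $\psi\le\kappa\mu$, so $\Exp[\psi(W_{j-1})]\le\kappa V$. The event $W_{j-1}\le t$ is independent of $X_j$ and has probability at least $1/2$ by Markov's inequality. On this event, \eqref{eq:kappa} gives $\psi(X_j)\le\kappa(\mu(W_j)-\mu(W_{j-1}))$. Hence
$$
\sum_j\Exp[\psi(X_j)]\le2\kappa\sum_j\Exp[\mu(W_j)-\mu(W_{j-1})]\le2\kappa V,
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:increasing}]
Let $\eta=\epsilon/40$. Suppose first that we have a positive number $V\ge\opt$. Set $H=8\kappa^4V/\eta$ and $M=\lceil32\kappa^5/\eta^2\rceil$, and let $\sum_kc_k\phi_k^x$ be the sum from Lemma~\ref{lm:capped}. With $z_{k,e}$ as in \eqref{eq:product} and $h_e=\Exp[h(w_e)]$, define
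$$
\val(S)=\sum_kc_k\prod_{e\in S}z_{k,e}+\sum_{e\in S}h_e .
$$
By Lemmas~\ref{lm:capped} and~\ref{lm:excess}, every $S\in\calF$ satisfies $|\val(S)-\Exp[\mu(w(S))]|\le2\eta V$ and $\sum_{e\in S}h_e\le2V$.

Apply Lemma~\ref{lm:list} with $\gamma=\eta V/(8V+\sum_k|c_k|)$ to the numbers $z_{k,e}$ and one more family, $z_{0,e}=\exp(-h_e/V)$. The product of the $z_{0,e}$ over a feasible solution lies in $[\ee^{-2},1]$, where the logarithm is $8$-Lipschitz. So every feasible solution has a listed one whose value differs by at most $(\sum_k|c_k|+8V)\gamma=\eta V$. The listed solution $S$ of largest value therefore satisfies
\begin{equation}\label{eq:round}
\opt-3\eta V\le\val(S)\le\Exp[\mu(w(S))]+2\eta V .
\end{equation}
Finding it takes time $(n/\gamma)^{O(M^6)}=n^{\poly(\kappa/\epsilon)}$.

If $\val(S)\ge V/4$, return $S$. In this case \eqref{eq:round} gives $\opt\ge V/5$, and the loss is at most $5\eta V\le\epsilon\opt$. If $\val(S)<V/4$, then \eqref{eq:round} gives $\opt\le V/2$, so we halve $V$ and repeat.

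It remains to choose the first $V$. Take $V=\kappa\sum_e\Exp[\mu(w_e)]$, summed over the elements that belong to some feasible solution. As in \cite{LD}, we test an element by giving it weight $1$, giving the others weight $0$, and asking for total weight $1$. If $V=0$, every feasible solution is optimal. Otherwise \eqref{eq:growth} and monotonicity give $\opt\le V\le\kappa n\opt$, so there are at most $\log_2(\kappa n)$ halvings.
\end{proof}

\section{A Few Remarks}

\topic{Real numbers suffice:}
In the proofs of Theorems~\ref{thm:bounded} and~\ref{thm:increasing}, every $z_{k,e}$ lies in $[0,1]$. For these theorems one may skip Lemma~\ref{lm:spiral} and round to the powers of $\zeta=1-1/m$. The spiral is needed only because Theorem~\ref{thm:main} allows complex bases.

\topic{Precision:}
Suppose each $z_{k,e}$ is replaced by a point of the unit disc at distance at most $\beta$. By \eqref{eq:telescope}, the sum \eqref{eq:product} changes by at most $n\beta\sum_k|c_k|$. In Theorem~\ref{thm:bounded} it is therefore enough to know the $z_{k,e}$ to $O(N+\log n)$ bits, at the cost of a further error $\epsilon$.

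\section{Conclusion}

The theorem of Li and Deshpande and its three approximation schemes follow from one list of representative solutions, one Bernstein polynomial, and the inequality \eqref{eq:defect}. The proof for $\classA$ uses continuity in an essential way. It does not settle the question raised in \cite{LD} of an additive scheme for the discontinuous objective $\Pr[w(S)\le1]$.

\appendix

\section{Exponential Sums with Small Coefficients}\label{app:small}

For H\"older functions in $\classA$, Theorem~2 of \cite{LD} bounds both $L$ and $|c_k|$ by $2^{O(T)}\poly(1/\epsilon)$. Nothing above depends on this statement. It follows from the next lemma with $\delta=\min(T,(\epsilon/C)^{1/\alpha})$, after rescaling $\epsilon$. The proof combines the damping idea of \cite{LD} with the classical discrete Fej\'er means~\cite[Chapter~X]{Zygmund}, whose weights take the place of the binomial distribution.

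\begin{lemma}
Let $\mu\in\classA$ satisfy \eqref{eq:modulus} with $0<\epsilon\le1$. We can compute a $3\epsilon$-approximation of $\mu$ with $L=O(T^2/(\delta^2\epsilon^5))$ terms and all $|c_k|\le1$.
\end{lemma}

\begin{proof}
Let $P=T/\epsilon^2$ and $N=\lceil P^2/(\delta^2\epsilon)\rceil$. Write $\langle u\rangle$ for the distance from $u$ to the nearest integer, and put $g(u)=\mu(2P\langle u\rangle)$. Define
$$
F(u)=\Bigl|\frac1N\sum_{k=0}^{N-1}\ee^{2\pi\ii ku}\Bigr|^2=\sum_{|k|<N}\frac{N-|k|}{N^2}\,\ee^{2\pi\ii ku},
\qquad
q(u)=\sum_{j=0}^{N-1}g(j/N)\,F(u-j/N).
$$
The second expression for $F$ shows that the weights $F(u-j/N)$ sum to $1$, and that $q$ has $2N-1$ coefficients, each of modulus at most $1$. The first shows that $0\le F(u)\le(2N\langle u\rangle)^{-2}$. Hence the indices $j$ with $\langle u-j/N\rangle>\delta/(2P)$ have total weight at most $P^2/(N\delta^2)\le\epsilon$. The other indices satisfy $|g(j/N)-g(u)|\le\epsilon$. It follows that $|q-g|\le2\epsilon$.

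Let $\tmu(x)=\ee^{-\epsilon x/T}q(x/(2P))$. This exponential sum is within $2\epsilon$ of $G(x)=\ee^{-\epsilon x/T}g(x/(2P))$, and $G(x)=\ee^{-\epsilon x/T}\mu(x)$ for $0\le x\le P$. For $x\le T$ we get $|G(x)-\mu(x)|\le1-\ee^{-\epsilon}\le\epsilon$. For $x>T$, both $\mu(x)$ and $G(x)$ lie in $[0,\epsilon]$, because $G\le\mu$ up to $P$ and $G\le\ee^{-1/\epsilon}\le\epsilon$ beyond $P$. Thus $|\tmu-\mu|\le3\epsilon$.
\end{proof}

\end{document}
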